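# The threshold of turbo codes with polynomial interleavers.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turbo codes have a noise threshold when their interleaver is drawn at random. We decide when this remains true for the deterministic interleavers $f_1x+f_2x^2 \bmod N$, the family used in the LTE standard. Let $\nu$ be the least positive integer such that $N$ divides $f_2^\nu$. A sequence of such codes has a threshold if and only if $\nu\to\infty$, and turbo decoding then has exactly the threshold of the random ensemble. Otherwise no decoder achieves a vanishing error probability per bit, however small the noise. For the two-state code with interleaver $x+2x^2 \bmod 2^n$, the threshold on the Gaussian channel is $w^2=1/\ln 4$, and no interleaver does better.

## 1. Introduction.

A turbo code [1] joins two recursive convolutional encoders through a permutation of the message, called the interleaver. Montanari and Sourlas [2,3] argued by the replica method that the error probability per bit, averaged over all interleavers, vanishes for long messages when the noise is below a threshold. They also computed the noise level at which this error-free phase loses its local stability. They noted that their analysis does not apply to any particular code.

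The threshold has since been proved to exist for optimal decoding [4] and for turbo decoding, where it is given by density evolution [5]. Spatial coupling can raise the latter threshold [6]. These results again concern random interleavers. The individual interleavers covered by such analyses are built expressly to avoid short cycles [7,8].

The interleavers of the LTE standard are of another kind. They are the quadratic permutation polynomials $f_1x+f_2x^2 \bmod N$ of Sun and Takeshita [9]. Their spread [10] and their inverses [11,12] have been studied in detail. Rosnes [13] showed that the minimum distance is bounded independently of $N$ when the inverse is also quadratic. To our knowledge, no sequence of these interleavers was known to have a threshold.

In this paper we settle the question for the whole family and for every recursive constituent code. The answer (Theorem 2) depends only on the least $\nu\ge1$ such that $N$ divides $f_2^\nu$.

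- If $\nu\to\infty$, every iteration of turbo decoding has the same limit law as for a random interleaver. The threshold of turbo decoding is therefore the same, with no average over codes. The threshold of optimal decoding is at most the local stability threshold of [2].
- For any $\nu$ and all large $N$, the minimum distance is $O(\nu^2)$ and the error probability per bit is at least $e^{-O(\nu^2)}$. There is thus no threshold if $\nu$ stays bounded.

For the two-state code we also determine the threshold of every sequence of permutations, polynomial or not (Theorem 1).

The main step is algebraic. We show that a short cycle can pass through a positive fraction of the bits only if $\nu$ is small. This is related to the theorems of White [14] and Cohen [15] that translations and powers generate free groups. We need a quadratic version valid for all complex parameters and all branches, and we prove it directly.

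We first fix the channel. It is memoryless and symmetric, with binary input. For each position $e$ of the codeword, let $A_e$ be the likelihood ratio of the wrong value against the transmitted one. The $A_e$ are independent copies of a variable $A$. We assume that $0<A<\infty$ and that $A$ is not constant, which covers the Gaussian and binary symmetric channels. Put

$$m(\beta)=\mathbb E A^\beta,\qquad Z=m(1/2)\in(0,1).$$

The function $m$ is strictly convex on $[0,1]$, and $m(\beta)=m(1-\beta)$. For signals $\pm1$ in Gaussian noise of variance $w^2$ one has $Z=e^{-1/(2w^2)}$. By symmetry we may suppose that the zero word is sent. The posterior weight of a codeword is then the product of the $A_e$ over its support.

We write $P_e$ for the error probability per message bit of one given code under optimal bitwise decoding. A sequence of codes *has a threshold* if $P_e\to0$ whenever $Z$ is small enough.

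One elementary bound will be needed. Suppose that a message bit equals 1 in some codeword of weight at most $W$. Tell the decoder the unordered pair formed by the transmitted word and its sum with that codeword. The two remaining hypotheses have Bhattacharyya coefficient at least $Z^W$. The error probability of the bit is therefore at least

$$\tfrac12\bigl(1-\sqrt{1-Z^{2W}}\bigr)\ge\tfrac14Z^{2W}.\tag{1}$$

## 2. Convolutional codes.

The constituent code is given by coprime polynomials $g_1,g_2\in\mathbb F_2[D]$ with constant term 1 and $\deg g_1\ge1$. Its range $r$ is the larger of their degrees. An input $u(D)$ produces the register sequence $\sigma=u/g_1$ and the parity sequence $p=g_2\sigma$. The encoder starts in the zero state and stops after $N$ steps, without termination. We write $|\cdot|$ for the Hamming weight.

Let $\omega$ be the least positive integer such that $g_1$ divides $1+D^\omega$. Two input ones at distance $k\omega$ produce $d_k=|(1+D^{k\omega})g_2/g_1|$ parity ones. Define

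$$\mu(Z)=2\sum_{k\ge1}Z^{1+d_k}.$$

The local stability threshold of [2,3] is the solution of $\mu(Z)=1$. The two codes for which it is computed in [2] are the following.

**(a)** The two-state code $g_1=1+D$, $g_2=1$. Here $\omega=1$, $d_k=k$ and $\mu=2Z^2/(1-Z)$.

**(b)** The code $g_1=1+D+D^2$, $g_2=1+D^2$. Here $\omega=3$, $d_k=2k+2$ and $\mu=2Z^5/(1-Z^2)$.

Now consider the decoding of a single chain. Give positive weights $a_j$ and $b_j$ to the input and parity bits. The transfer matrix algorithm computes the extrinsic ratios

$$X_i=\frac{\sum_{\sigma:\,u_i=1}\ \prod_{j\ne i}a_j^{u_j}\prod_jb_j^{p_j}}{\sum_{\sigma:\,u_i=0}\ \prod_{j\ne i}a_j^{u_j}\prod_jb_j^{p_j}}.\tag{2}$$

Call a sequence $(a_j,b_j)_{j\in\mathbb Z}$ *regular* if, for some $B$, each side of the origin contains infinitely many disjoint blocks of $r$ consecutive sites with all weights in $(1/B,B)$. An i.i.d. sequence is almost surely regular.

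A *cluster* is a nonzero, finitely supported $\sigma$ whose consecutive ones are at most $r$ apart. Let $\mathcal C$ be the set of clusters with $u_0=1$.

**Lemma 1.** *Consider finite chains whose ends recede from the origin and whose weights converge, site by site, to a regular sequence $(a,b)$. Then $X_0$ converges to a number $\Psi(a,b)\in(0,\infty)$ that depends only on that sequence, and*

$$\Psi(a,b)\le\sum_{\sigma\in\mathcal C}\ \prod_{j\ne0}a_j^{u_j}\prod_jb_j^{p_j}.\tag{3}$$

*Proof.* Any register state leads to any other by exactly one path of $r$ steps. The transfer matrix of one of the blocks above thus has all its entries in $[B^{-2r},B^{2r}]$. By Birkhoff's theorem [16], it maps the nonzero nonnegative vectors into a set of diameter at most $\Delta(B)<\infty$ in Hilbert's projective metric, and it contracts this metric by a factor $\tau(B)<1$. The other transfer matrices do not expand the metric.

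Take a window containing $k$ such blocks on each side of the origin. A change of the boundary vectors of the window changes $\ln X_0$ by at most $2\Delta\tau^{k-1}$. For fixed boundary vectors, $X_0$ is a continuous function of finitely many weights. Letting $k\to\infty$ proves the convergence.

For (3), impose the zero state at both ends of the window. Every $\sigma$ splits into clusters with disjoint inputs and outputs, so its weight factorizes. If $u_0=1$, exactly one of these clusters belongs to $\mathcal C$. Removing it leaves a term of the denominator of (2). ∎

*Density evolution* [5] is the following recursion on laws:

$$X(0)=1,\qquad X(\ell+1)\overset{d}{=}\Psi\bigl((A_jX_j(\ell))_j,\,(A'_j)_j\bigr).\tag{4}$$

On the right are independent copies of $A$ and of $X(\ell)$. Let $\mathcal P_\ell$ be the law of $A\,X(\ell)X'(\ell)$, again with independent factors. We say that density evolution *succeeds* if $X(\ell)\to0$ in probability.

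A standard Bhattacharyya estimate (compare [7]) shows that it succeeds at low noise. Put

$$z_\ell=\mathbb E\sqrt{X(\ell)},\qquad \Phi(Z)=\sum_{\sigma\in\mathcal C}Z^{|u|+|p|-1}.$$

Every cluster has $|u|\ge2$, since no multiple of $g_1$ is a monomial. By (3) and the subadditivity of the square root, $z_{\ell+1}\le\Phi(Z)z_\ell$ as long as $z_\ell\le1$. Hence

$$\Phi(Z)<1\quad\Longrightarrow\quad\text{density evolution succeeds.}\tag{5}$$

Moreover $\Phi(Z)\to0$ as $Z\to0$. Indeed, Bézout's identity gives $\sigma=h_1u+h_2p$ with fixed polynomials $h_1,h_2$. A cluster in $\mathcal C$ with $|u|+|p|=n$ therefore lies within distance $O(n)$ of the origin, and there are only $e^{O(n)}$ of them.

For code (a) the clusters are runs of ones, and $\Phi=\mu$.

## 3. Turbo codes.

Label the message bits by $\mathbb Z_N=\{0,\dots,N-1\}$, and let $P$ be a permutation of this set. The first encoder reads bit $x$ at time $x$, and the second reads it at time $P(x)$. The codeword consists of the message and the two parity sequences. Replacing $P$ by $P^{-1}$ only exchanges the two encoders.

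The successor of a bit in each of the two chains is given by

$$s(x)=x+1,\qquad t(x)=P^{-1}(P(x)+1).$$

Thus the free group on $s,t$ acts on the bits. A sequence of interleavers is *tree-like* if every nontrivial word in $s,t$ fixes $o(N)$ bits.

A bit $x$ is *$\rho$-good* if the map $\gamma\mapsto\gamma x$ is injective on the words of length at most $\rho$, and its image avoids the ends of both chains. In a tree-like sequence, for each fixed $\rho$, all but $o(N)$ bits are $\rho$-good.

Each bit $x$ carries three likelihood ratios: $A^0_x$ for itself, and $A^1_x,A^2_x$ for the parity bits emitted when it is read. Turbo decoding starts from $X^1_x(0)=X^2_x(0)=1$. It computes $X^1(\ell+1)$ by applying (2) to the first chain with $a=A^0X^2(\ell)$ and $b=A^1$, and it computes $X^2(\ell+1)$ symmetrically. Its output is

$$\Lambda_x(\ell)=A^0_x\,X^1_x(\ell)\,X^2_x(\ell).$$

The decision on $x$ is correct when $\Lambda_x(\ell)<1$.

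The next statement is the usual locality argument [5], in a form that applies to one code and to the decoder without windows.

**Proposition 1.** *Let the interleavers be tree-like, and let $x$ be a uniformly chosen bit. For each $\ell$, the law of $\Lambda_x(\ell)$ converges weakly to $\mathcal P_\ell$. In particular $P_e\to0$ if density evolution succeeds.*

*Proof.* Place independent triples $(A^0,A^1,A^2)$ on the elements of the free group. Run the decoder there, using $\Psi$ on the cosets of $\langle s\rangle$ and $\langle t\rangle$. The messages entering a coset depend on disjoint branches of the Cayley tree. They are therefore independent of each other and of the $A^0$ and parity variables of that coset. So the messages obey (4), and the output has law $\mathcal P_\ell$.

Choose $\rho_N\to\infty$ so slowly that $x$ is $\rho_N$-good with probability tending to 1. On that event, couple the two systems so that the triples at $\gamma x$ and at $\gamma$ agree for all words of length at most $\rho_N$.

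We claim that $X^i_{\gamma x}(\ell)\to X^i_\gamma(\ell)$ in probability, for every $\gamma$ and $i=1,2$. This is clear for $\ell=0$. Suppose it holds for $\ell$. Every subsequence has a further subsequence along which these countably many limits hold almost surely, and Lemma 1 then gives the claim for $\ell+1$.

Finally $\limsup P_e\le\mathcal P_\ell([1,\infty))$ for every $\ell$, because optimal decoding is at least as good as turbo decoding. ∎

The $\mathcal P_\ell$ are the laws that describe the random ensemble [5]. On the Gaussian channel they have no atoms, so the error probability after $\ell$ iterations converges as well.

In the other direction, cycles produce light codewords. This mechanism underlies the distance bound of Breiling [17]. We need a version that counts the bits involved.

**Proposition 2.** *Let $\gamma$ be a nontrivial reduced word of length $n$ in the letters $s^{\pm\omega},t^{\pm\omega}$. Suppose that it fixes $N_\gamma>n\omega$ bits. Then the minimum distance is at most $n(1+d_1)$, and*

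$$P_e\ge\frac{N_\gamma-n\omega}{4nN}\,Z^{2n(1+d_1)}.$$

*Proof.* Each fixed bit starts a closed walk of $n$ steps. Discard the walks in which some step wraps around the end of a chain. There are at most $n\omega$ of them.

In each remaining walk choose a shortest closed subwalk. Its vertices are distinct. It uses both chains, because a reduced word in a single letter moves monotonically along a chain. Let $v\ne0$ be the indicator of the vertices at which it passes from one chain to the other.

Every vertex of this cycle belongs to exactly two of its steps. Hence $v$ is the sum modulo 2 of the pairs of endpoints of the steps in the first chain. It is also the corresponding sum for the second chain. Each such pair generates at most $d_1$ parity ones. The message $v$ thus has a codeword of weight at most $n(1+d_1)$.

A bit in the support of $v$ is the image of the starting bit under one of $n$ fixed permutations, the partial products of $\gamma$. So at least $(N_\gamma-n\omega)/n$ different bits are obtained in this way. Apply (1) to each of them. ∎

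## 4. Local stability.

We now show that optimal decoding fails beyond the local stability threshold. Bounds of this type are known for cycle codes [18] and for LDPC ensembles [19]. The proof below uses the directed polymer picture of [3] and a moment estimate of Biggins's type [20].

**Proposition 3.** *If the interleavers are tree-like and $\mu(Z)>1$, then $\liminf P_e>0$.*

*Proof.* We construct a word that is much more likely than the transmitted one and violates very few constraints. We then show that these violations cost little entropy.

*Parameters.* Choose $k_0$ so that

$$M(\beta)=\sum_{0<|k|\le k_0}m(\beta)^{1+d_{|k|}}$$

satisfies $M(1/2)>1$. Since $M'(1/2)=0$, the function $\beta^{-1}\ln M(\beta)$ is strictly decreasing near $1/2$. We can therefore fix $\beta>1/2$ and $\alpha\in(1,2)$ with

$$\alpha\beta<1,\qquad M(\alpha\beta)<M(\beta)^\alpha.\tag{6}$$

Put $\eta=m'(\beta)/m(\beta)>0$.

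*Paths.* A step joins $x$ to $s^{k\omega}x$ or to $t^{k\omega}x$, where $0<|k|\le k_0$. Its support consists of the two message positions and the $d_{|k|}$ parity positions that they generate in the corresponding encoder.

Fix an odd integer $L$. A path $\pi$ consists of $L$ successive steps that alternate between the two chains, beginning with the first. Its support is the union of the supports of its steps. We use only paths that start at a $\rho$-good bit, with $\rho$ so large that all paths meeting a given one lie in the same tree-like neighbourhood. The number of starting bits is $N'=N-o(N)$. Define

$$q(\pi)=\frac{1}{L\,m(\beta)M(\beta)^L}\prod_{e\in\pi}A_e^\beta,\qquad y_e=\sum_{\pi\ni e}q(\pi).$$

The paths from one starting bit have total expected weight $1/L$, and each contains more than $L$ positions. Therefore

$$\sum_e\mathbb E[y_e\ln A_e]=\eta\sum_\pi|\pi|\,\mathbb Eq(\pi)\ge\eta N'.\tag{7}$$

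*A moment bound.* We claim that

$$\mathbb E\bigl[\,y_e^\alpha\,|\ln A_e|\,\bigr]\le C,\tag{8}$$

with $C$ independent of $e$, $L$ and $N$.

On the infinite tree, consider the alternating paths of $n$ steps that leave a given bit in a given chain. Weight each by $M(\beta)^{-n}\prod A_e^\beta$, omitting the initial message position, and let $W_n$ be the total weight. Given the first $n$ steps, $W_{n+1}-W_n$ is a weighted sum of independent copies of the centred variable $W_1-1$.

The von Bahr–Esseen inequality [21] states that $\mathbb E|\sum\xi_i|^\alpha\le2\sum\mathbb E|\xi_i|^\alpha$ for independent centred variables and $1\le\alpha\le2$. It gives

$$\mathbb E|W_{n+1}-W_n|^\alpha\le2\,\mathbb E|W_1-1|^\alpha\left(\frac{M(\alpha\beta)}{M(\beta)^\alpha}\right)^n.$$

By (6), the $W_n$ are bounded in $L^\alpha$.

A path through $e$ has a step whose support $S$ contains $e$. There are boundedly many such steps, and $L$ choices for the rank $j$ of the step in the path. For a given step and rank, the sum of the $q(\pi)$ is at most

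$$\frac{1}{L\,m(\beta)M(\beta)}\Bigl(\prod_{e'\in S}A_{e'}^\beta\Bigr)W_{j-1}W'_{L-j}.$$

The three random factors are independent, and only the first involves $A_e$. Also $\mathbb E[A^{\alpha\beta}|\ln A|]<\infty$. Minkowski's inequality now gives (8), since the factor $1/L$ cancels the sum over $j$.

*The competing word.* Fix $\theta>0$. Given the $A_e$, take an independent Poisson number of copies of each path, with mean $\theta q(\pi)$. Let $\chi$ be the sum modulo 2 of their supports, and let $v$ be the message part of $\chi$. Let $\zeta$ be the sum modulo 2 of their pairs of endpoints.

Since $L$ is odd, $\chi$ is the word obtained by sending $v$, feeding $v$ to the first encoder, and feeding $v+\zeta$ to the second. Furthermore $\mathbb E|\zeta|\le2\theta N/L$.

Given the $A_e$, we have $\chi_e=1$ with probability $(1-e^{-2\theta y_e})/2$. This differs from $\theta y_e$ by at most $(\theta y_e)^\alpha$. By (7) and (8),

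$$\mathbb E\sum_e\chi_e\ln A_e\ge\theta\eta N'-3NC\theta^\alpha.\tag{9}$$

*Entropy.* Modify the transmission as follows. The message $U$ is uniform, but the second encoder receives $U+\Sigma$. The bits of $\Sigma$ are unknown to the receiver, independent, and equal to 1 with probability $\varepsilon<1/2$. Let $Y$ be the channel output, and let $H_2$ be the binary entropy in nats.

Once $\Sigma$ is revealed, the problem is equivalent to the original one. Fano's inequality and the concavity of $H_2$ give

$$H(U,\Sigma\mid Y)\le NH_2(\varepsilon)+NH_2(P_e).$$

On the other hand, the posterior probability of $(U+v,\Sigma+\zeta)$ is at least $\varepsilon^{|\zeta|}\prod_eA_e^{\chi_e}$ times that of $(U,\Sigma)$, and it is at most 1. Taking logarithms and expectations,

$$H(U,\Sigma\mid Y)\ge\mathbb E\sum_e\chi_e\ln A_e-\mathbb E|\zeta|\ln\frac1\varepsilon.$$

Together with (9), these two bounds yield

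$$\liminf H_2(P_e)\ge\theta\eta-3C\theta^\alpha-H_2(\varepsilon)-\frac{2\theta}{L}\ln\frac1\varepsilon.$$

The right side is positive if we choose first $\theta$ small, then $\varepsilon$ small, then $L$ large. ∎

For code (a) the three propositions leave no gap.

**Theorem 1.** *Consider the two-state code with any sequence of interleavers, $N\to\infty$.*

1. *If the sequence is tree-like, then $P_e\to0$ for $Z<1/2$ and $\liminf P_e>0$ for $Z>1/2$. Turbo decoding attains this threshold.*
2. *If it is not tree-like, then $\limsup P_e>0$ on every channel.*

*Proof.* Here $\Phi=\mu$, and $\mu(Z)=1$ at $Z=1/2$. Part 1 follows from (5) and Propositions 1 and 3. For part 2, some nontrivial word fixes a positive fraction of the bits along a subsequence. Since $\omega=1$, Proposition 2 applies to that word. ∎

Code (a) is essentially the cycle code of a cubic graph, so Theorem 1 is a bitwise relative of the results of [18].

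## 5. Algebraic approach.

From now on

$$P(x)=f_1x+cx^2 \bmod N,$$

where we write $c$ for $f_2$. We assume that $f_1$ is prime to $N$ and that every prime factor of $N$ divides $c$. Every such polynomial is a permutation, and every quadratic permutation polynomial without constant term can be put in this form [9,11]. (If $N\equiv2 \bmod 4$, one may have to add the null polynomial $\frac N2(x^2+x)$.) The *index* $\nu$ is the least positive integer such that $N\mid c^\nu$.

A walk in the two chains solves a sequence of quadratic equations. We first show that such a sequence never degenerates over $\mathbb C$.

**Lemma 2.** *Let $z_0$ be transcendental over $\mathbb C$, and suppose that*

$$(z_k-\kappa_k)^2=(z_{k-1}-\kappa'_{k-1})^2+b_k,\qquad1\le k\le n.$$

*Here the constants are complex, all $b_k\ne0$, and $\kappa_k\ne\kappa'_k$ for $0<k<n$. Put $K_k=\mathbb C(z_0,\dots,z_k)$. Then $[K_k:K_{k-1}]=2$ for $1\le k\le n$.*

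*Proof.* All the $z_k$ are transcendental. The hypotheses are preserved when the sequence is shortened. They are also preserved when it is reversed, which exchanges $\kappa$ with $\kappa'$.

For a nonzero $Q\in\mathbb C[X]$, let $O(Q)$ be the set of its roots of odd multiplicity. We prove two statements by induction on $n$, for all sequences at once.

- $(\mathrm A_n)$ If $n\ge1$, then $[K_n:K_{n-1}]=2$.
- $(\mathrm B_n)$ If $Q(z_0)$ is a square in $K_n$ and $O(Q)\neq\emptyset$, then $n\ge1$ and $O(Q)$ is a pair of points with midpoint $\kappa'_0$.

The case $n=0$ is clear. Let $n\ge1$, and put $E(X)=(X-\kappa'_{n-1})^2+b_n$. Then $K_n$ is obtained from $K_{n-1}$ by adjoining a square root of $E(z_{n-1})$. The set $O(E)$ is a pair with midpoint $\kappa'_{n-1}$.

Suppose that $E(z_{n-1})$ is a square in $K_{n-1}$. Apply $(\mathrm B_{n-1})$ to the reversed sequence $z_{n-1},\dots,z_0$. It gives $n\ge2$ and $\kappa'_{n-1}=\kappa_{n-1}$, which is excluded. This proves $(\mathrm A_n)$.

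Now let $Q$ be as in $(\mathrm B_n)$. Since $K_n/K_{n-1}$ is quadratic, either $Q(z_0)$ or $Q(z_0)E(z_{n-1})$ is a square in $K_{n-1}$. In the first case $(\mathrm B_{n-1})$ applies. In the second case, if $n=1$, then $O(Q)=O(E)$, as required.

It remains to exclude the second case for $n\ge2$. Take the norm from $K_{n-1}$ to $K_{n-2}$. The norm of $Q(z_0)$ is $Q(z_0)^2$, so the norm of $E(z_{n-1})$ is a square in $K_{n-2}$.

Write the roots of $E$ as $\kappa_{n-1}+\rho_1$ and $\kappa_{n-1}+\rho_2$. We have $\rho_1\ne\rho_2$ and $\rho_1+\rho_2=2(\kappa'_{n-1}-\kappa_{n-1})\ne0$. Hence $\rho_1^2\ne\rho_2^2$. The norm of $E(z_{n-1})$ equals

$$\prod_{i=1,2}\bigl((z_{n-1}-\kappa_{n-1})^2-\rho_i^2\bigr)=T(z_{n-2}),$$

where

$$T(X)=\prod_{i=1,2}\bigl((X-\kappa'_{n-2})^2+b_{n-1}-\rho_i^2\bigr).$$

The two factors of $T$ have no common root, and at least one of them has simple roots. Thus $O(T)$ is nonempty and symmetric about $\kappa'_{n-2}$.

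Apply $(\mathrm B_{n-2})$ to the reversed sequence $z_{n-2},\dots,z_0$. It gives $n\ge3$, and it shows that $O(T)$ is a pair with midpoint $\kappa_{n-2}$. So $\kappa_{n-2}=\kappa'_{n-2}$, a contradiction. ∎

The next step transfers this to $\mathbb Z_N$, uniformly in $N$, $f_1$ and $c$.

**Proposition 4.** *For every nontrivial word $\gamma$ in $s,t$ and every $\delta>0$, there is a number $\nu_0(\gamma,\delta)$ with the following property. If $\gamma$ fixes at least $\delta N$ bits for a quadratic interleaver, then $\nu\le\nu_0(\gamma,\delta)$.*

*Proof.* Every prime factor of $N$ divides $c$. Comparing the exponents of each prime, we get for positive integers $B$

$$N\mid Bc^k\quad\Longrightarrow\quad\nu\le k+1+\log_2B.\tag{10}$$

Conjugate words have equally many fixed points. A word $s^a$ or $t^a$ has a fixed point only if $N\mid a$, and then (10) applies. So we may assume that

$$\gamma=t^{b_n}s^{a_n}\cdots t^{b_1}s^{a_1},$$

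with $n\ge1$ and all exponents nonzero.

Starting from a bit $x_0$, put $x_k=t^{b_k}s^{a_k}x_{k-1}$. This means $P(x_k)=P(x_{k-1}+a_k)+b_k$. Put also $z_k=f_1+2cx_k$. Since $(f_1+2cx)^2=f_1^2+4cP(x)$, we have in $\mathbb Z_N$

$$z_k^2=(z_{k-1}+2ca_k)^2+4cb_k,\qquad1\le k\le n.\tag{11}$$

If $x_0$ is fixed by $\gamma$, then $z_n=z_0$.

Now regard $c,z_0,\dots,z_n$ as indeterminates. Let $\mathcal A$ be the quotient of $\mathbb Z[c,z_0,\dots,z_n]$ by the relations (11). It is free of rank $2^n$ over $\mathbb Z[c,z_0]$. Let

$$R(c,z_0)=\sum_{j=0}^JR_j(c)\,z_0^j$$

be the determinant of multiplication by $z_n-z_0$ on $\mathcal A$. This polynomial depends only on $\gamma$. By the Cayley–Hamilton theorem, $R$ is a multiple of $z_n-z_0$ in $\mathcal A$. Hence every fixed bit $x$ satisfies

$$R(c,f_1+2cx)\equiv0 \pmod N.\tag{12}$$

Next give $c$ any nonzero complex value. Lemma 2 applies to (11), with $\kappa_k=0$ and $\kappa'_{k-1}=-2ca_k$. It shows that $\mathcal A$ becomes a field of degree $2^n$ over $\mathbb C(z_0)$, in which $z_n\ne z_0$. So $R(c,z_0)$ is a nonzero polynomial in $z_0$.

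The $R_j$ therefore have no common nonzero complex root, and their greatest common divisor in $\mathbb Q[c]$ is a power of $c$. Clearing denominators in Bézout's identity gives

$$\sum_jU_j(c)R_j(c)=Bc^k.\tag{13}$$

The polynomials $U_j\in\mathbb Z[c]$ and the integers $B\ge1$, $k\ge0$ depend only on $\gamma$.

Finally, view the fixed bits as a periodic set of integers, of density at least $\delta$. By averaging, some interval of $L=\lceil(J+1)/\delta\rceil$ consecutive integers contains $J+1$ of them. Write (12) at these points, as a linear system for the $R_j(c)$.

The matrix of the system is a Vandermonde matrix. Its determinant is $\pm(2c)^IV$, where $I=J(J+1)/2$ and $V$ is an integer with $1\le V\le L^I$. Multiplying by the adjugate shows that $N$ divides $(2c)^IVR_j(c)$ for every $j$. By (13),

$$N\mid2^IVB\,c^{k+I}.$$

Now (10) bounds $\nu$ in terms of $\gamma$ and $\delta$ alone. ∎

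Conversely, a small index forces a short cycle through every bit.

**Proposition 5.** *For a quadratic interleaver of index $\nu$, some nontrivial reduced word of length at most $4\nu^2$ in $s^{\pm\omega},t^{\pm\omega}$ fixes every bit.*

*Proof.* For $i\ge0$, let $G_i$ be the set of maps

$$x\mapsto x+c^ih(cx),\qquad h\in\mathbb Z_N[X].$$

These sets decrease with $i$, and $G_\nu$ contains only the identity. Each such map $g$ is injective, since $g(x)-g(y)$ is $x-y$ times an element of $1+c\mathbb Z_N$, which is a unit.

Let $g\in G_i$ and $g'\in G_j$ be given by $h$ and $h'$. Then

$$g(g'(x))=x+c^ih(cx)+c^jh'(cx)+c^{i+j+1}h''(cx)$$

for some polynomial $h''$. So each $G_i$ is closed under composition, and being finite it is a group.

The formula also shows that $gg'(x)-g'g(x)$ is $c^{i+j+1}$ times a polynomial in $cx$. Substitute $x=(g'g)^{-1}(y)$. Since $(g'g)^{-1}\in G_0$, the quantity $cx$ is a polynomial in $cy$. Hence

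$$[g,g']=gg'g^{-1}g'^{-1}\in G_{i+j+1}.\tag{14}$$

Clearly $s\in G_0$. To see that $t\in G_0$, note that $y=t(x)-x$ satisfies $y=f_1^{-1}(1-2cxy-cy^2)$. Define

$$h_0=0,\qquad h_{n+1}(X)=f_1^{-1}\bigl(1-2Xh_n(X)-c\,h_n(X)^2\bigr).$$

By induction, $y-h_n(cx)$ is a multiple of $c^n$. Thus $y=h_\nu(cx)$.

Now define words by

$$\gamma_0=s^\omega,\quad\gamma_0'=t^\omega,\qquad\gamma_{j+1}=[\gamma_j,\gamma'_j],\quad\gamma'_{j+1}=[\gamma_j^{-1},\gamma_j'^{-1}].$$

Two noncommuting elements $a,b$ of a free group generate a subgroup freely. In that subgroup $[a,b]$ and $[a^{-1},b^{-1}]$ do not commute. So every $\gamma_j$ is nontrivial. Its length is at most $4^j$, and by (14) it acts as an element of $G_{2^j-1}$.

Take the least $j$ with $2^j>\nu$. Then $\gamma_j$ acts as the identity, and $4^j\le4\nu^2$. ∎

We can now state the main result.

**Theorem 2.** *Fix any recursive constituent code as in Section 2, and any sequence of quadratic interleavers with $N\to\infty$. The corresponding turbo codes have a threshold if and only if $\nu\to\infty$. More precisely:*

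1. *Suppose that $\nu\to\infty$. On every channel and for every $\ell$, the output of turbo decoding at a uniformly chosen bit converges in law to $\mathcal P_\ell$, as it does for the random ensemble. We have $P_e\to0$ whenever density evolution succeeds, and in particular when $\Phi(Z)<1$. We have $\liminf P_e>0$ when $\mu(Z)>1$.*
2. *Every quadratic interleaver with $N\ge8\omega\nu^2$ gives a code with*

$$d_{\min}\le4\nu^2(1+d_1),\qquad P_e\ge\frac{Z^{\,8\nu^2(1+d_1)}}{32\,\nu^2}.$$

*Proof.* If $\nu\to\infty$, Proposition 4 shows that the sequence is tree-like. Part 1 then follows from (5) and Propositions 1 and 3. Since $\Phi(Z)<1$ for small $Z$, there is a threshold.

Part 2 is Proposition 2 applied to the word of Proposition 5, with $N_\gamma=N$ and $n\le4\nu^2$. If $\nu$ does not tend to infinity, it is bounded along a subsequence. Along that subsequence, part 2 keeps $P_e$ away from zero on every channel. ∎

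The simplest interleaver covered by part 1 is $x+2x^2 \bmod 2^n$, for which $\nu=n$. On the Gaussian channel it gives the following.

- For code (a), both optimal decoding and turbo decoding have threshold exactly $w^2=1/\ln4$, the value found in [2] for the random ensemble. By Theorem 1, no sequence of interleavers has a larger threshold.
- For code (b), turbo decoding has the threshold of the random ensemble. Optimal decoding fails for $w^2>-1/(2\ln Z_c)$, where $Z_c\in(0,1)$ solves $2Z_c^5+Z_c^2=1$.

## 6. Discussion.

The threshold of [2] holds for individual quadratic interleavers exactly when their index diverges, and this condition is easy to test. For $N=2^n$ and $f_2$ equal to $2^k$ times an odd number, the index is $\lceil n/k\rceil$, so the condition is $k=o(n)$. A sequence of lengths admits quadratic interleavers with a threshold exactly when the largest exponent in the prime factorization of $N$ tends to infinity.

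Two usual design criteria lead to the other side of the dichotomy. The maximum-spread interleavers $(2^k-1)x+2^{k+1}x^2 \bmod 2^{2k-1}$ of [10] have $\nu\le2$. They have no threshold, although their spread is optimal and their degree of non-linearity diverges. Likewise a quadratic inverse requires $N\mid12f_2^2$ [11], which forces $\nu\le4$. Part 2 of Theorem 2 extends the bounded distance found in [13] to every index, though with larger constants.

These statements concern long codes. The constants in Proposition 4 are far from practical, and the theorem does not rank the finitely many interleavers of the LTE standard. At moderate lengths a small index may well be the better choice.

Two questions remain open. For constituent codes other than (a), we have placed the threshold of optimal decoding between the density evolution threshold and the local stability threshold. We have not shown that it equals the optimal threshold of the random ensemble. It would also be interesting to treat permutation polynomials of higher degree. Sections 3 and 4 apply to them unchanged, but the norm argument of Lemma 2 is specific to quadratic extensions.

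## References

[1] C. Berrou, A. Glavieux and P. Thitimajshima, Proc. IEEE Int. Conf. Commun. (1993) 1064–1070.

[2] A. Montanari and N. Sourlas, *The statistical mechanics of turbo codes*, arXiv:cond-mat/9909018.

[3] A. Montanari, *Turbo codes: the phase transition*, arXiv:cond-mat/0003218.

[4] H. Jin and R. J. McEliece, *Coding theorems for turbo code ensembles*, IEEE Trans. Inf. Theory **48** (2002) 1451–1461.

[5] T. Richardson and R. Urbanke, *Thresholds for turbo codes*, Proc. IEEE ISIT (2000); *Modern Coding Theory*, Cambridge University Press (2008), Chapter 6.

[6] S. Moloudi, M. Lentmaier and A. Graell i Amat, *Spatially coupled turbo-like codes*, arXiv:1604.07315.

[7] M. Lentmaier, D. V. Truhachev, K. Sh. Zigangirov and D. J. Costello, *An analysis of the block error probability performance of iterative decoding*, IEEE Trans. Inf. Theory **51** (2005) 3834–3855.

[8] P. O. Vontobel, *On the construction of turbo code interleavers based on graphs with large girth*, Proc. IEEE Int. Conf. Commun. (2002).

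[9] J. Sun and O. Y. Takeshita, *Interleavers for turbo codes using permutation polynomials over integer rings*, IEEE Trans. Inf. Theory **51** (2005) 101–119.

[10] O. Y. Takeshita, *Permutation polynomial interleavers: an algebraic-geometric perspective*, arXiv:cs/0601048.

[11] J. Ryu and O. Y. Takeshita, arXiv:cs/0511060 and arXiv:1102.2223.

[12] J. Lahtonen, J. Ryu and E. Suvitie, *On the degree of the inverse of quadratic permutation polynomial interleavers*, IEEE Trans. Inf. Theory **58** (2012) 3925–3932.

[13] E. Rosnes, *Further results on quadratic permutation polynomial-based interleavers for turbo codes*, arXiv:1102.5275.

[14] S. White, *The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free*, J. Algebra **118** (1988) 408–422.

[15] S. D. Cohen, *The group of translations and positive rational powers is free*, Quart. J. Math. Oxford **46** (1995) 21–93.

[16] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. **85** (1957) 219–227.

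[17] M. Breiling, *A logarithmic upper bound on the minimum distance of turbo codes*, IEEE Trans. Inf. Theory **50** (2004) 1692–1710.

[18] L. Decreusefond and G. Zémor, Combin. Probab. Comput. **6** (1997) 27–38; J.-P. Tillich and G. Zémor, SIAM J. Discrete Math. **10** (1997) 447–459.

[19] W. Liu and R. Urbanke, *The stability condition of LDPC codes under MAP decoding*, Proc. IEEE ISIT (2018).

[20] J. D. Biggins, *Uniform convergence of martingales in the branching random walk*, Ann. Probab. **20** (1992) 137–151.

[21] B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36** (1965) 299–303.
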